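# Interval graphs with prescribed lengths: A dichotomy via rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that every vertex of a graph is assigned a length from a set $L$, and we ask for an interval representation with exactly these lengths. This problem is easy for a single length, and Pe'er and Shamir proved it NP-complete for unrestricted lengths. We determine its complexity for every finite set $L$ of positive rationals. Scale $L$ to a set of integers with greatest common divisor 1. The problem is NP-complete if $L$ contains $a<b<c$ with $c\ge a+b+2$, and is solvable in polynomial time otherwise.

The algorithm does not need $L$ to be fixed. It handles any two lengths, and any number of lengths within a factor of 2 of each other. Both bounds are best possible unless P = NP. We also show that finding a representation with a prescribed partition into classes of equal length is polynomial for two classes and NP-complete for three. The algorithm and the reduction both rest on the rigidity of overlap-connected hypergraphs.

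## 1 Introduction

### 1.1 Representations with prescribed lengths

An *interval representation* of a graph $G$ assigns a closed real interval $I_v$ to each vertex $v$ so that distinct vertices are adjacent exactly when their intervals meet. Given a positive function $\ell$ on $V(G)$, we speak of an *$\ell$-representation* if every $I_v$ has length $\ell(v)$. For a set $L$ of positive rationals, let $\mathrm{Rep}(L)$ be the following problem: given $G$ and $\ell\colon V(G)\to L$, decide whether $G$ has an $\ell$-representation.

If $|L|=1$, this is the recognition of unit interval graphs, which are the claw-free interval graphs by Roberts [12]. Motivated by physical mapping of DNA, Pe'er and Shamir [11] studied unrestricted lengths. They proved the problem NP-complete, and solved it in polynomial time for graphs whose maximal cliques have an essentially unique consecutive ordering. Köbler, Kuhnert, and Watanabe [8] showed that it becomes tractable if the lengths of the pairwise intersections are prescribed too.

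For few lengths, the known algorithms need additional assumptions. Boyadzhiyska, Isaak, and Trenk [2] treat the prescribed lengths 1 and 2 for interval *orders*, where the input says which of two disjoint intervals comes first. Joos et al. [4] treat two lengths under a connectedness assumption; see Section 1.2. To our knowledge, the complexity has remained open for two lengths on general graphs, and for fixed sets of three or more lengths. We settle all these cases. By scaling, it is enough to consider integers.

**Theorem 1.1.** *Let $L$ be a finite set of positive integers with greatest common divisor 1.*

1. *If $c\le a+b+1$ for all elements $a<b<c$ of $L$, then $\mathrm{Rep}(L)$ is solvable in polynomial time.*
2. *Otherwise, $\mathrm{Rep}(L)$ is NP-complete.*

For example, $\{1,2,4\}$ is tractable, while $\{1,2,5\}$ is not, unless P = NP. Part 1 holds in a uniform version, with the lengths given in binary.

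**Theorem 1.2.** *There is a polynomial-time algorithm that finds an $\ell$-representation of $G$, or reports that none exists, whenever $\ell$ is integer-valued and any three of its values $a<b<c$ satisfy $c\le a+b+1$.*

The hypothesis is void for two lengths. After scaling, it also holds for any rational lengths in $[1,2]$. On the other hand, the sets $\{a,a+1,2a+3\}$ fall under Theorem 1.1.2 for every $a$. This gives a sharp threshold.

**Corollary 1.3.** *For rational lengths in a fixed range $[1,\rho]$, the problem is solvable in polynomial time if $\rho\le2$ and is NP-complete if $\rho>2$.*

### 1.2 Prescribed partitions

A representation *respects* a partition of $V(G)$ if vertices in the same class receive intervals of the same positive length. The lengths themselves are now unspecified. Joos, Löwenstein, Oliveira, Rautenbach, and Szwarcfiter [4] studied this notion in connection with Graham's interval count problem. They gave a polynomial-time algorithm for two classes, each inducing a connected subgraph (see also the account in [5]). We show that no connectedness assumption is needed and that two classes are the limit.

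**Theorem 1.4.** *Deciding whether a graph has an interval representation respecting a given partition into $k$ classes is*

1. *solvable in polynomial time for $k\le2$;*
2. *NP-complete for every fixed $k\ge3$.*

### 1.3 Rigidity and connectedness

A linear order of the vertices of a hypergraph is an *interval ordering* if each hyperedge is consecutive in it. Two sets *overlap* if they intersect and are incomparable under inclusion. A hypergraph is *overlap-connected* if its hyperedges cover all vertices and form a connected graph under the overlap relation. It is *twin-free* if no two vertices lie in exactly the same hyperedges.

**Theorem 1.5 (Chen and Yesha [3]; see [7, Theorem 1.1]).** *Any two interval orderings of a twin-free, overlap-connected hypergraph are equal or mutually reversed.*

Köbler, Kuhnert, and Verbitsky [7] develop this principle into a method: they prove that a graph has a unique intersection model by verifying a connectedness property of an associated hypergraph. We apply the principle to a metric question, in two ways.

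In Section 3 we use it to locate all the freedom that a representation has. The overlap-connected components can only be reversed and rearranged along a tree. We summarize each subtree by four numbers and show that, for tractable lengths, only two of them vary independently, one at each end. The choices can then be made greedily. A dynamic program on the same tree was used by Klavík, Otachi, and Šejnoha [5] for a different parameter, the nesting depth.

In Section 4 we use overlap-connectedness to freeze an entire graph, except for pairs of intervals that can change places. Encoding Boolean choices by reversible parts of a representation goes back to [11]. The new task is to transmit these choices using only the lengths of an arbitrary hard set $L$.

## 2 The bundle hypergraph

Let $G$ be an interval graph on $n$ vertices. It has at most $n$ maximal cliques. The *bundle* $B_v$ of a vertex $v$ is the set of maximal cliques containing $v$, and $\mathcal B(G)$ is the hypergraph of all bundles. Two vertices are adjacent exactly when their bundles intersect.

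Given a representation, choose for each maximal clique $K$ a point common to its intervals. By maximality, $I_v$ contains this point only if $v\in K$. The chosen points are therefore distinct, and their order is an interval ordering of $\mathcal B(G)$. This ordering determines which of any two disjoint intervals lies on the left.

Call two adjacent vertices *staggered* if each has a further neighbor that is not adjacent to the other. The bundles of staggered vertices overlap.

**Lemma 2.1.** *Let $s$ and $s'$ be vertices at distance at least 3 in a connected interval graph $G$. Suppose that the remaining vertices form a connected graph under the relation of being staggered. Then, up to a reflection of the line, all representations of $G$ agree on the left-to-right order of all non-adjacent pairs.*

**Proof.** Consider the hypergraph $\{B_v: v\ne s,s'\}$ on the set of all maximal cliques. Every maximal clique contains a vertex other than $s$ and $s'$, so this hypergraph is overlap-connected. If $K$ and $K'$ were twins, then $K\setminus K'$ and $K'\setminus K$ would be $\{s\}$ and $\{s'\}$. Any further vertex of $K$ would be adjacent to both $s$ and $s'$, which is impossible. Theorem 1.5 applies. ∎

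For a general interval graph, the rigid overlap-connected components are arranged in a tree [6]. We use this description in its classical form.

**Theorem 2.2 (Booth and Lueker [1]; Korte and Möhring [9]).** *In polynomial time, one can test whether $G$ is an interval graph and, if so, construct a rooted tree with the following properties. Its leaves are the maximal cliques, and each node is identified with the set of leaves below it. Each inner node has at least two children and is a P-node or a Q-node. The children of a Q-node are linearly ordered.*

1. *The interval orderings of $\mathcal B(G)$ are exactly the leaf orders obtained by arranging the children of each P-node arbitrarily, and those of each Q-node in the given or the reversed order.*
2. *Every bundle is a leaf, a P-node, or the union of at least two consecutive children of a Q-node.*

An *ordering of a node* $S$ is a leaf order of its subtree obtained as in part 1. Put $V_S=\{v:B_v\subseteq S\}$. By part 2, a bundle that meets $S$ either contains $S$ or is contained in $S$.

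For a fixed ordering, prescribed lengths amount to a system of difference constraints [11, 2]. We need the following form of this system. Given an ordering $\pi=(K_1,\dots,K_m)$ of $S$, let $D(\pi)$ be the weighted digraph on the sequence of points
$$g_0,\ p_1,\ g_1,\ p_2,\ \dots,\ p_m,\ g_m .$$
Here $p_i$ stands for the clique $K_i$, and $g_i$ for the gap after it. An arc of weight 0 leads from each point to the next one. Each $v\in V_S$ with $B_v=\{K_i,\dots,K_j\}$ contributes

- a *forward arc* $g_{i-1}\to g_j$ of weight $\ell(v)$, and
- if $i<j$, a *backward arc* $p_j\to p_i$ of weight $-\ell(v)$.

A weighted digraph is *feasible* if all its cycles have negative weight. We call $\pi$ feasible if $D(\pi)$ is. Feasibility can be tested in polynomial time.

**Lemma 2.3.** *$G$ has an $\ell$-representation if and only if the root has a feasible ordering. Given such an ordering, a representation can be found in polynomial time.*

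**Proof.** Take an $\ell$-representation, and let $p_1<\dots<p_m$ be the points chosen above for the maximal cliques. The intervals whose bundles end at or before $K_i$ lie to the left of those whose bundles begin after $K_i$. Place $g_i$ strictly between these two groups, and place $g_0$ and $g_m$ beyond all intervals. Some bundle ends at $K_i$ and some bundle begins at $K_{i+1}$, so $p_i<g_i<p_{i+1}$. Every arc $x\to y$ of weight $w$ now satisfies $y-x\ge w$, strictly so unless it is a backward arc. Summing along a cycle shows that its weight is negative.

Conversely, suppose that $D(\pi)$ is feasible, and scale the lengths to integers. Adding $1/(2m+2)$ to every weight keeps all cycles negative. The Bellman–Ford algorithm then gives positions with $y-x>w$ for every original arc. If $B_v=\{K_i,\dots,K_j\}$, we have $p_j-p_i<\ell(v)<g_j-g_{i-1}$. Choose $I_v$ of length $\ell(v)$ with $[p_i,p_j]\subseteq I_v\subseteq(g_{i-1},g_j)$. Two such intervals meet exactly when their bundles do. ∎

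In particular, the problem is in NP for arbitrary rational lengths.

## 3 The tractable sets of lengths

We now prove Theorem 1.2. Let $a$ be the smallest, $b$ the second smallest, and $c$ the largest value of $\ell$. If there is only one value, put $b=c=a$. In all cases,
$$c\le a+b+1 .$$
Since the weights are integers, every nonempty closed walk in a feasible digraph weighs at most $-1$.

### 3.1 Four parameters

In a feasible digraph, let $d(x,y)$ be the maximum weight of a walk from $x$ to $y$. For a feasible ordering $\pi$ of a node, define
$$\alpha=d(p_1,p_m),\qquad \beta=d(p_1,g_m),\qquad \gamma=d(g_0,p_m),\qquad \delta=d(g_0,g_m).$$
These numbers are nonnegative. Reversing $\pi$ reverses all arcs of $D(\pi)$. It thus preserves feasibility, $\alpha$, and $\delta$, and exchanges $\beta$ with $\gamma$.

Let $S$ be an inner node. Suppose that $\pi$ concatenates feasible orderings $\pi_1,\dots,\pi_r$ of its children $S_1,\dots,S_r$, with parameters $\alpha_i,\beta_i,\gamma_i,\delta_i$. Define the *quotient* $Q(\pi)$ on points $W_0,\dots,W_r$ and $Y_i,Z_i$ for $1\le i\le r$. The point $W_i$ stands for the gap after $S_i$. The points $Y_i$ and $Z_i$ stand for the first and the last clique of $S_i$, and are distinct even if $S_i$ is a leaf. Each child contributes four arcs, named after their weights:
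$$Y_i\xrightarrow{\alpha_i}Z_i,\qquad Y_i\xrightarrow{\beta_i}W_i,\qquad W_{i-1}\xrightarrow{\gamma_i}Z_i,\qquad W_{i-1}\xrightarrow{\delta_i}W_i .$$
Each vertex $v$ with $B_v=S_i\cup\dots\cup S_j$, where $i<j$, contributes its forward arc $W_{i-1}\to W_j$ and its backward arc $Z_j\to Y_i$.

A walk in $D(\pi)$ can traverse $D(\pi_i)$ only from its first gap or first clique to its last clique or last gap. Hence $\pi$ is feasible exactly when $Q(\pi)$ is, and its parameters can be computed in $Q(\pi)$. No arc leaves $Z_1$ or enters $Y_r$. For feasible $\pi$ we therefore have
$$\begin{aligned}
\alpha&=\beta_1+d(W_1,W_{r-1})+\gamma_r, &\qquad \beta&=\beta_1+d(W_1,W_r),\\
\gamma&=d(W_0,W_{r-1})+\gamma_r, & \delta&=d(W_0,W_r).
\end{aligned}\tag{1}$$

Call a node $S$ *wide* if $V_S$ contains two non-adjacent vertices that are not both of length $a$. Otherwise, call it *plain*. The forward arcs of two such vertices give $\delta\ge a+b$. Thus every feasible ordering of a wide node satisfies
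$$\max(\delta,c)\le\delta+1. \tag{2}$$
We say that a quantity is *constant* for a node if it has the same value for all feasible orderings of that node.

**Lemma 3.1.** *Let $S$ be any node.*

1. *The quantities $\delta$ and $\beta+\gamma-\alpha$ are constant. Moreover, $\beta$ depends only on the first clique of a feasible ordering, and $\gamma$ only on the last.*
2. *If $S$ is plain, then $\alpha$, $\beta$, and $\gamma$ are constant.*
3. *If $S$ is wide, then $\alpha$ is constant or every feasible ordering satisfies*
$$\alpha+\max(\delta,c)\le\beta+\gamma+1. \tag{3}$$

The proof is by induction on the tree. We first prepare the inductive step, assuming the lemma for the children of $S$.

Call the $\beta$- and $\gamma$-arcs of the wide children *variable*. Also call the $\alpha$-arc of a wide child variable if $\alpha$ is not constant for that child. The weights of all other arcs of $Q(\pi)$ are independent of $\pi_1,\dots,\pi_r$.

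Let $Q_j(\pi)$ be the subdigraph induced by the points with indices at most $j$, and put
$$R_j=\{W_i:i\ge j\}\cup\{Y_i,Z_i:i>j\}.$$
A *passage over* $S_j$ is an arc $W_s\to W_t$ with $s<j\le t$. Its weight is at most $\max(\delta_j,c)$. The only arcs entering $R_j$ are these passages and the $\beta_j$-arc. All arcs entering $Y_j$ come from $R_j$. Therefore, a walk starting outside $R_j\cup\{Y_j\}$ can first enter $R_j$ only by a passage.

**Lemma 3.2.** *Suppose that Lemma 3.1 holds for the children of $S$, that $S_j$ is wide, and that $Q_j(\pi)$ is feasible. Consider a walk that starts with a variable arc $e$ into $Z_j$ and stops at its first visit to $R_j$. There is a walk with the same ends and at least the same weight that consists of*

1. *$\delta$-arcs only, if $e$ is the $\gamma_j$-arc;*
2. *the $\beta_j$-arc followed by $\delta$-arcs, if $e$ is the $\alpha_j$-arc.*

**Proof.** The given walk consists of $e$, a walk $P$ in $Q_j(\pi)$ from $Z_j$ to some $W_s$, and a passage $W_s\to W_t$. We can close $P$ within $Q_j(\pi)$ by the $\delta$-arcs from $W_s$ to $W_{j-1}$ and the $\gamma_j$-arc. Hence $P$ weighs at most $-1-\gamma_j$. Writing $w(e)$ for the weight of $e$, the whole walk weighs at most
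$$w(e)-1-\gamma_j+\max(\delta_j,c).$$
In the first case this is at most $\delta_j$ by (2). In the second case it is at most $\beta_j$ by (3). Take the corresponding arc into $W_j$ and continue to $W_t$ along $\delta$-arcs. ∎

**Proof of Lemma 3.1.** A leaf has only one ordering, so let $S$ be an inner node. We begin with parts 1 and 3.

*Case 1: $S$ is a P-node.* Put $\Delta=\delta_1+\dots+\delta_r$, which is constant by induction. All forward arcs of the quotient lead from $W_0$ to $W_r$, and all backward arcs lead from $Z_r$ to $Y_1$. Thus (1) becomes
$$\alpha=\beta_1+(\Delta-\delta_1-\delta_r)+\gamma_r,\qquad \beta=\beta_1+\Delta-\delta_1,\qquad \gamma=\Delta-\delta_r+\gamma_r, \tag{4}$$
and $\delta$ is the maximum of $\Delta$ and the weights of these forward arcs. In particular, $\beta+\gamma-\alpha=\Delta$, and part 1 follows by induction.

Suppose that $S$ is wide. Neither of the two witnessing vertices has bundle $S$, so $\Delta\ge a+b\ge c-1$. Hence $\max(\delta,c)\le\Delta+1$, which is (3).

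*Case 2: $S$ is a Q-node.* Fix one of the two orders of its children. We claim that, for $s\in\{0,1\}$ and $t\in\{r-1,r\}$, the value $d(W_s,W_t)$ is attained without variable arcs.

Among the heaviest walks from $W_s$ to $W_t$, choose one with the fewest variable arcs, counting variable $\alpha$-arcs twice. It is a path, because all cycles are negative.

Suppose that it uses a variable arc into $Z_j$. Then $j\le t$, since a path ending at $W_{r-1}$ can neither leave $W_{r-1}$ nor reach $Y_r$. So the path ends in $R_j$, and Lemma 3.2 contradicts its choice.

Suppose that it uses a variable $\beta_j$-arc. Then $j>s$, since the path does not return to its start. Lemma 3.2.1, applied to the reversed ordering and the reversed path, again gives a contradiction. This proves the claim.

The four distances in (1) are therefore the same for all feasible orderings with this order of children. Part 1 follows from (1), the induction hypothesis, and the symmetry under reversal. If all children are plain, then (1) also shows that $\alpha$ is constant.

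It remains to prove (3) when some child $S_j$ is wide. We show that
$$\beta+\gamma\ge\alpha+\delta+\delta_j-w \tag{5}$$
for the weight $w$ of some passage over $S_j$.

Let $j=1$. A heaviest path from $W_0$ to $W_r$ starts with a passage over $S_1$, say of weight $w$. Replacing this passage by the $\beta_1$-arc and $\delta$-arcs gives $\beta\ge\beta_1+\delta-w$. By (1), we also have $\gamma\ge\delta_1+\alpha-\beta_1$. Adding these inequalities gives (5). The case $j=r$ is symmetric.

Let $1<j<r$. Take heaviest paths from $Y_1$ to $Z_r$ and from $W_0$ to $W_r$. Each contains a passage over $S_j$. Denote these two passages by $W_s\to W_t$ and $W_{s'}\to W_{t'}$ so that $s\le s'$, and let $w$ be the weight of the former. We exchange the final parts of the paths:

- The path arriving at $W_s$ proceeds along $\delta$-arcs to $W_{s'}$ and then follows the other path.
- The path arriving at $W_{s'}$ proceeds along $\delta$-arcs to $W_t$ and then follows the other path.

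We obtain walks from $Y_1$ to $W_r$ and from $W_0$ to $Z_r$. Only the arc of weight $w$ has been dropped, and the added arcs include the $\delta_j$-arc. This proves (5).

Every passage extends by $\delta$-arcs to a path from $W_0$ to $W_r$, so $w\le\delta$. By (2), $w\le\delta_j+1$ and $\delta_j\ge c-1$. The right-hand side of (5) is thus at least $\alpha+\max(\delta,c)-1$, as required.

Finally, we prove part 2. Let $S$ be a plain inner node. A vertex of $V_S$ longer than $a$ is adjacent to all other vertices of $V_S$, and to all other vertices whose bundles contain $S$. By the maximality of the cliques, its bundle is $S$.

Consider a path from $g_0$ to $p_m$ in $D(\pi)$. It avoids the sink $g_m$, so its first arc has weight at most $a$. The head of this arc is reachable from $p_1$ along arcs of weight 0. Hence $\gamma\le a+\alpha$.

Conversely, a vertex in $K_1\setminus K_2$ has bundle $\{K_1\}$ and gives an arc $g_0\to g_1$ of weight $a$. The only arc leaving $p_1$ goes to $g_1$, so $\gamma\ge a+\alpha$. Thus $\gamma=a+\alpha$ and, by symmetry, $\beta=a+\alpha$. As $\beta+\gamma-\alpha$ is constant, all three parameters are constant. ∎

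### 3.2 The greedy choice

The next lemma shows that, once a child fits with the children on its left, only its $\beta$-value matters for the rest.

**Lemma 3.3.** *Let $\pi=(\pi_1,\dots,\pi_r)$ be feasible. Obtain $\pi'$ by replacing $\pi_j$ with a feasible ordering $\pi_j'$ of $S_j$. If $\beta(\pi'_j)\le\beta(\pi_j)$ and $Q_j(\pi')$ is feasible, then $\pi'$ is feasible.*

**Proof.** If $S_j$ is plain, the quotient does not change. Let $S_j$ be wide, and suppose that $Q(\pi')$ has a nonempty closed walk of nonnegative weight. Choose one with the fewest variable arcs into $Z_j$. It uses at least one such arc, since no other arc is heavier in $Q(\pi')$ than in $Q(\pi)$. It also visits $R_j$, since $Q_j(\pi')$ is feasible. Lemma 3.2 now removes a variable arc into $Z_j$ without decreasing the weight, a contradiction. ∎

**Proof of Theorem 1.2.** We reject $G$ if it is not an interval graph. Say that one feasible ordering of a node *dominates* another if neither its $\beta$ nor its $\gamma$ is larger. By Lemma 3.1.1, none of its four parameters is then larger.

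Working from the leaves up, we compute for each node $S$ a list of feasible orderings such that every feasible ordering of $S$ is dominated by a listed one. We keep one ordering for each pair $(\beta,\gamma)$ found. By Lemma 3.1.1, a list has at most $n^2$ entries. The list of a leaf consists of its only ordering.

For a Q-node, we try both orders of its children. For a P-node, we try one order for each choice of the first and the last child. This is enough: every cycle of its quotient consists of a backward arc and the unique path from $Y_1$ to $Z_r$, so permuting the middle children affects neither feasibility nor the values (4).

For each order $S_1,\dots,S_r$ that is tried, proceed as follows.

1. For $j=1,\dots,r-1$, choose $\pi_j^*$ from the list of $S_j$ with minimum $\beta$, subject to the feasibility of the digraph $Q_j$ determined by $\pi_1^*,\dots,\pi_j^*$. If there is no candidate, abandon this order.
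2. For each $\pi_r$ in the list of $S_r$, record $(\pi_1^*,\dots,\pi_{r-1}^*,\pi_r)$ if it is feasible.

To prove correctness, let $(\pi_1,\dots,\pi_r)$ be feasible for this order of children. Replace each $\pi_i$ by a listed ordering that dominates it. No arc of the quotient gets heavier, so we may assume that all $\pi_i$ are listed.

Suppose that $(\pi_1^*,\dots,\pi_{j-1}^*,\pi_j,\dots,\pi_r)$ is feasible for some $j<r$. Then $\pi_j$ is a candidate in step 1, so $\pi_j^*$ exists and $\beta(\pi_j^*)\le\beta(\pi_j)$. By Lemma 3.3, replacing $\pi_j$ with $\pi_j^*$ preserves feasibility. By induction, $(\pi_1^*,\dots,\pi_{r-1}^*,\pi_r)$ is recorded. It dominates the original ordering by (1), because the distances in (1) do not depend on the orderings of the children.

The procedure makes polynomially many feasibility tests and distance computations. It remains to apply Lemma 2.3 to the list of the root. ∎

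## 4 The hard sets of lengths

We turn to Theorem 1.1.2. Let $a<b$ be the two smallest elements of $L$, and let $c$ be the largest. Then $c\ge a+b+2$, so
$$0<a<b<a+b<c-1. \tag{6}$$

### 4.1 Gadgets and strands

Satisfiability is NP-complete for CNF formulas with at most three literals per clause and a planar variable–clause incidence graph [10]. After unit propagation and removal of tautologies, we may assume that each clause has two or three literals, on distinct variables. We call the variables and clauses *gadgets*, and the edges of the incidence graph *occurrences*.

A planar graph can be drawn in polynomial time with vertices as disjoint horizontal bars and edges as vertical line segments meeting only the bars of their two ends [13]. By slightly lengthening the bars and perturbing the drawing, we make the heights of the bars distinct, and likewise the horizontal positions of the edges.

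Number the occurrences $1,\dots,N$ from left to right. Number the gadgets from bottom to top, and call this number $\operatorname{lev}(\Gamma)$ the *level* of $\Gamma$. Let $\Gamma_q^-$ and $\Gamma_q^+$ be the lower and the upper gadget of occurrence $q$. The *span* of a gadget is the range from its first to its last occurrence. The drawing ensures the following.

> (V) If $q$ is in the span of $\Gamma$, then $\operatorname{lev}(\Gamma)\le\operatorname{lev}(\Gamma_q^-)$ or $\operatorname{lev}(\Gamma)\ge\operatorname{lev}(\Gamma_q^+)$.

Each gadget has two or three *strands*. Each of its occurrences is regarded as an arrow from one strand, the *source*, to another, the *target*.

- A variable has two strands. Its positive occurrences point one way, and its negative occurrences the other way.
- A clause with two literals has two strands and two opposite arrows.
- A clause with occurrences $q_1<q_2<q_3$ has strands $T_{12},T_{23},T_{13}$. The arrows of $q_1,q_2,q_3$ are $T_{12}\to T_{13}$, $T_{23}\to T_{12}$, and $T_{13}\to T_{23}$, respectively.

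The span of $T_{ij}$ is $[q_i,q_j]$. Every other strand has the span of its gadget. A strand is *present* at $q$ if its span contains $q$.

A *charging* assigns every occurrence to one of its two gadgets. It is *acyclic* if the arrows charged to each gadget form no directed cycle. Equivalently, no clause receives all its occurrences, and no variable receives occurrences of both signs.

The formula is satisfiable exactly when an acyclic charging exists. Indeed, given a satisfying assignment, charge the true literals to their variables and the false ones to their clauses. Conversely, given an acyclic charging, make true all literals charged to variables.

### 4.2 Laying out the strands

A *segment* is an interval with integer endpoints and length in $L$. Two segments are *linked* if one ends where the other begins. Put $x_q=21qc$, and call $[x_q,x_q+a+b]$ the *zone* of $q$.

**Lemma 4.1.** *In polynomial time, we can assign to each strand a set of at least two segments so that the following conditions hold.*

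1. *The segments of a strand form a connected graph under linking.*
2. *Different strands of the same gadget have no endpoint in common.*
3. *For each $q$, with $x=x_q$, the four segments below occur with the indicated owners. Any other segment with an endpoint in the zone of $q$ is $[x,x+c]$, or $[x+a+b-c,x+a+b]$, or one of the additional copies allowed in the last column.*

| Name | Segment | Owner | May also belong to |
|---|---|---|---|
| $s_q^-$ | $[x-c,\ x]$ | source of $q$ in $\Gamma_q^-$ | gadgets below $\Gamma_q^-$ |
| $t_q^-$ | $[x+b-c,\ x+b]$ | target of $q$ in $\Gamma_q^-$ | none |
| $s_q^+$ | $[x+a,\ x+a+c]$ | source of $q$ in $\Gamma_q^+$ | none |
| $t_q^+$ | $[x+a+b,\ x+a+b+c]$ | target of $q$ in $\Gamma_q^+$ | gadgets above $\Gamma_q^+$ |

**Proof.** Say that the integer $ic+r$, where $0\le r<c$, lies in *row* $i$ on *track* $r$. The *track graph* on $\mathbb Z_c$ joins $r$ to $r+\lambda$ for every $\lambda\in L\setminus\{c\}$. It is connected because $\gcd L=1$. Being vertex-transitive, it has no cut vertex. Hence any two tracks are joined by a path avoiding any given third track.

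The rows $21q$ are *central*. The twenty rows between consecutive central rows are divided into five *blocks* of four rows. We will specify which integers each strand *occupies*. In a block, a strand occupies either nothing or all integers on the tracks of one path of the track graph, possibly a single track.

A strand receives all segments of length $c$ with both endpoints occupied by it. For every edge $\{r,r+\lambda\}$ of its path in a block, it also receives a *rung*: the segment of length $\lambda$ starting on track $r$ in the second row of the block. The rung ends in the second or third row. It is therefore linked at both ends to segments of length $c$ of its strand. Thus the segments of a strand within one block are connected under linking.

Fix a gadget $\Gamma$ and an index $q$ in its span. We first describe row $21q$ and its two neighboring blocks. The *main track* is $0$ if $\operatorname{lev}(\Gamma)\le\operatorname{lev}(\Gamma_q^-)$, and is $a+b$ otherwise. The main track and track $c-1$ are occupied throughout these nine rows.

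- If $\Gamma\ne\Gamma_q^\pm$, the two strands present at $q$ get one of these tracks each.
- If $\Gamma=\Gamma_q^-$, the source gets the main track. The target gets track $b$ in the preceding block and the central row.
- If $\Gamma=\Gamma_q^+$, the target gets the main track. The source gets track $a$ in the central row and the following block.

In the last two cases, track $c-1$ goes to the third strand if one is present at $q$. Otherwise it goes to the strand without the main track. That strand then has two tracks in one of the blocks, and there we let it occupy a path joining them and avoiding the main track.

Suppose that $q+1$ is also in the span of $\Gamma$. Exactly two strands $T,T'$ are present at both $q$ and $q+1$. Choose tracks $r,r'$ that they occupy in the block after row $21q$, and tracks $s,s'$ that they occupy in the block before row $21(q+1)$. Pick a track $r''\notin\{r',s'\}$. Fill the three intermediate blocks as follows.

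1. $T$ occupies a path from $r$ to $r''$ avoiding $r'$, and $T'$ occupies $r'$.
2. $T'$ occupies a path from $r'$ to $s'$ avoiding $r''$, and $T$ occupies $r''$.
3. $T$ occupies a path from $r''$ to $s$ avoiding $s'$, and $T'$ occupies $s'$.

Successive blocks used by a strand are joined along a common track, which gives condition 1. No integer is occupied by two strands of one gadget, which gives condition 2. The zone of $q$ lies in row $21q$, where no rung has an endpoint, and by (6) it misses track $c-1$. Condition 3 now follows from the description of this row and (V). ∎

### 4.3 The graph and its rigidity

Segments of different strands are regarded as distinct objects. Let $M$ be the total number of segments plus one. For each segment $e$, create vertices $(e,1),\dots,(e,M)$, called its *copies*, and prescribe for them the length of $e$.

A *ranking* gives the strands of each gadget distinct ranks in $\{0,1,2\}$. If $e$ belongs to a strand of rank $h$ in $\Gamma$, represent $(e,k)$ by $e+\eta\varphi$, where the *shift* $\varphi$ is
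$$\varphi=(3\operatorname{lev}(\Gamma)+h)(M+2)+k .$$
Here $\eta>0$ is so small that $\eta(\varphi+2)<1/4$ for all possible shifts. Shifts of different strands differ by at least 3.

Shifts affect adjacency only for linked segments. If $e$ ends where $e'$ begins, a copy of $e$ meets a copy of $e'$ exactly when its shift is at least as large. By Lemma 4.1.2, the two segments belong to the same strand or to different gadgets. The comparison is then decided by the copy numbers or by the levels, respectively. Thus *adjacency and left-to-right order do not depend on the ranking.*

Next, put $y_{2i}=ic-\frac12$ and $y_{2i+1}=ic-\frac14$. Add the *rails* $z_j=[y_j,y_{j+2}]$, of length $c$, for $0\le j\le m=42(N+1)$. No rail has an endpoint in a zone. Let $G_0$ be the intersection graph of the copies and the rails.

Finally, for each $q$, add two non-adjacent vertices $u_q$ and $v_q$ with $\ell(u_q)=b$ and $\ell(v_q)=a$. Their neighbors are exactly the rails, and the copies of the segments, that contain $[x_q+a,x_q+b]$. This defines $(G,\ell)$ in polynomial time.

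**Lemma 4.2.** *Up to reflection, every representation of $G_0$ orders all non-adjacent pairs as the representation above does.*

**Proof.** We apply Lemma 2.1 with $s=z_0$ and $s'=z_m$. The graph $G_0$ is connected, and these two rails are at distance at least 3.

Distinct rails $z_i,z_j$ are adjacent exactly when $|i-j|\le2$. Hence $z_j$ and $z_{j+2}$ are staggered for $1\le j\le m-3$, and so are $z_2$ and $z_3$. This connects $z_1,\dots,z_{m-1}$.

A copy of a segment of length $c$ contains exactly two rail endpoints, say $y_{2i}$ and $y_{2i+1}$. It is staggered with $z_{2i+1}$, as witnessed by $z_{2i-2}$ and $z_{2i+2}$.

Let $e$ be a rung. Let $f$ and $f'$ be the segments of length $c$ of its strand that are linked to it on the left and on the right. Then $(e,k)$ and $(f,k)$ are staggered, as witnessed by $(f',k)$ and a rail ending inside $f$. ∎

**Lemma 4.3.** *If an acyclic charging exists, then $G$ has an $\ell$-representation.*

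**Proof.** In each gadget, rank the strands so that all arrows charged to it point from lower to higher rank. Represent $G_0$ accordingly.

Fix $q$ and put $x=x_q$. Let $\varphi^*$ be the largest shift in the source strand of $q$ in the gadget to which $q$ is charged.

- If $q$ is charged to $\Gamma_q^-$, put $u_q$ on $[x,x+b]$ and $v_q$ on $[x+b,x+a+b]$.
- If $q$ is charged to $\Gamma_q^+$, put $v_q$ on $[x,x+a]$ and $u_q$ on $[x+a,x+a+b]$.

Give the left interval the shift $\varphi^*+1$ and the right one the shift $\varphi^*+2$. They are now disjoint. We check their neighbors using Lemma 4.1.3.

A rail or segment with no endpoint in the zone either contains the zone or misses it, and so behaves as required. The segments $[x,x+c]$ and $[x+a+b-c,x+a+b]$ contain $[x+a,x+b]$ in their interiors, so their copies meet both intervals.

All copies of $[x-c,x]$ have shifts at most $\varphi^*$, and hence lie to the left of both intervals. All copies of $[x+a+b,x+a+b+c]$ have shifts at least $\varphi^*+3$, and hence lie to the right of both.

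If $q$ is charged to $\Gamma_q^-$, the copies of $t_q^-$ have shifts at least $\varphi^*+3$, and $s_q^+$ contains $x+b$ in its interior. If $q$ is charged to $\Gamma_q^+$, the copies of $s_q^+$ have shifts at most $\varphi^*$, and $t_q^-$ contains $x+a$ in its interior. In either case, all copies of $t_q^-$ and $s_q^+$ meet both intervals. ∎

**Lemma 4.4.** *If $G$ has an $\ell$-representation, then an acyclic charging exists.*

**Proof.** Reflect the representation, if necessary, so that $G_0$ is ordered as in Lemma 4.2. The interval of $(e,k)$ is a translate $e+\sigma(e,k)$ of the segment $e$.

Let $e$ and $e'$ be linked segments of one strand, and let $k<k'$. If $e$ ends where $e'$ begins, then $(e,k)$ lies to the left of $(e',k')$. If $e'$ ends where $e$ begins, the two copies meet. In both cases, $\sigma(e,k)\le\sigma(e',k')$. By Lemma 4.1.1, any two segments of a strand, distinct or not, are joined by a sequence of consecutively linked segments with at least 2 and at most $M$ terms. Therefore
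$$\sigma(e,1)\le\sigma(e',M)\quad\text{for all segments } e,e' \text{ of one strand.} \tag{7}$$

The intervals of $u_q$ and $v_q$ meet the copies of $s_q^+$ and miss those of $s_q^-$. The latter copies precede the former, so both intervals lie to the right of all copies of $s_q^-$. Similarly, using $t_q^-$, both lie to the left of all copies of $t_q^+$.

Suppose that $u_q$ precedes $v_q$. Then its interval, of length $b$, lies strictly between the right endpoints of $(s_q^-,M)$ and $(t_q^-,1)$. The right endpoints of the underlying segments differ by exactly $b$, so
$$\sigma(s_q^-,M)<\sigma(t_q^-,1). \tag{8}$$
In this case, charge $q$ to $\Gamma_q^-$.

Otherwise, the interval of $u_q$ lies strictly between the left endpoints of $(s_q^+,M)$ and $(t_q^+,1)$. The left endpoints of these segments also differ by exactly $b$, so
$$\sigma(s_q^+,M)<\sigma(t_q^+,1). \tag{9}$$
In this case, charge $q$ to $\Gamma_q^+$.

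If the arrows charged to a gadget formed a directed cycle, then alternating (7) with (8) or (9) around it would show that a number is smaller than itself. ∎

Lemmas 4.3 and 4.4 prove NP-hardness, and Lemma 2.3 gives membership in NP. This completes the proof of Theorem 1.1.

## 5 Representations with a prescribed partition

**Proof of Theorem 1.4.** **1.** Normalize the two lengths to $1$ and $\rho>0$. A cycle of $D(\pi)$ uses each forward and each backward arc at most once. Its weight is thus $i+j\rho$ for integers $i,j$ with $|i|,|j|\le n$.

The fractions $i/j$ with $1\le i,j\le n$ divide $(0,\infty)$ into $O(n^2)$ open intervals. On each of them, the sign of every cycle is constant for every ordering $\pi$. By Lemma 2.3, the answer is constant there too. Apply Theorem 1.2, after scaling, to each of these fractions and to one rational of small size in each open interval. This even determines the whole set of admissible ratios.

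**2.** For membership in NP, guess the order of the endpoints and solve the resulting linear system. For hardness, it suffices to consider $k=3$, since further classes can consist of isolated vertices.

Use the construction of Section 4 with $L=\{1,3,6\}$, and partition the vertices by their prescribed lengths. We restrict the rungs as follows. Rungs of length 1 may start only on tracks $5,0,2,3$, and rungs of length 3 only on tracks $5,0,1$. The remaining track graph is a $2\times3$ grid. It has no cut vertex, so the proof of Lemma 4.1 still applies.

If the formula is satisfiable, Lemma 4.3 gives a representation respecting the partition. Conversely, suppose that the three classes are represented with arbitrary lengths $a',b',c'$ in place of $1,3,6$. Every integer can be written uniquely as $i+3j+6h$ with $i\in\{-1,0,1\}$, $j\in\{0,1\}$, and $h\in\mathbb Z$. Define
$$F(i+3j+6h)=ia'+jb'+hc' .$$
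By the restriction on the rungs, the copies of any segment $[x,y]$ have length $F(y)-F(x)$. Let $\sigma$ now measure their displacement from $[F(x),F(y)]$. We have
$$F(x_q+3)-F(x_q)=F(x_q+4)-F(x_q+1)=b',$$
which is the length of the interval of $u_q$. Since Lemma 4.2 does not depend on lengths, the proof of Lemma 4.4 gives (7)–(9) as before. Hence the formula is satisfiable. ∎

**Pre-drawn intervals.** Klavík, Otachi, and Šejnoha [5] proved that extending a partial representation is NP-hard even when every vertex is assigned one of two given lengths. By Theorem 1.2, the pre-drawn intervals cannot be dispensed with in their result, unless P = NP. By Theorem 1.1, a suitable third length makes the problem hard without any pre-drawn intervals.
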